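# Independent disorder and its consequences for quantum walks on glued trees and on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum walks cross certain graphs exponentially faster than any classical algorithm. Keating, Linden, Matthews and Winter argued that Cauchy disorder stops the crossing of the glued trees, using a model in which all nodes of a column share one random energy. We prove exponential suppression when every node has its own energy, so that there is no reduction to a line. We then show that no other graph of bounded degree restores the speed-up, even with time-dependent couplings. Any node that a Cauchy-disordered walk hits with probability $p$ at a time at most $T$ can be found classically with a number of queries polynomial in $T/p$. The tails of the distribution are essential: for every bounded distribution we construct graphs of bounded degree on which an exponential speed-up survives.

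---

Only a few mechanisms are known by which a quantum computer gains an exponential advantage. The best known is the Fourier transform behind Shor's algorithm [1]. Another is the quantum walk [2]. A quantum particle crosses a pair of glued binary trees exponentially faster than a diffusing one [3], and a randomly welded version of this graph separates the walk from all classical algorithms [4].

Keating, Linden, Matthews and Winter [5] asked what happens when the graph is an imperfect physical device. They gave all nodes in a column of the glued trees a common Cauchy-distributed energy. The walk then remains one-dimensional, and Anderson localization [6] makes the crossing probability exponentially small. They expected independent imperfections at every node to be at least as harmful.

The localization argument does not extend to that case, since a weakly disordered tree has extended states [7]. Jackson, Khoo and Strauch [8] studied independent uniform disorder numerically. They saw exponential decay and attributed it to leakage from the symmetric subspace. Balasubramanian, Li and Harrow [9] treated a broad class of layered graphs, again with on-site disorder that respects the layers. We know of no proof of suppression for weak independent disorder, and of no result excluding a better choice of graph.

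Here we supply both for Cauchy disorder. We first treat the glued trees, and then arbitrary graphs of bounded degree. Finally we show that the general conclusion fails for bounded disorder.

The graph $\mathcal G_n$ of [3] is formed from two binary trees of depth $n$ by identifying their leaves in order. The particle starts at the left root $x$ and is sought at the right root $y$. On the perfect graph, with coupling $-\gamma$ on every edge, it moves among the $2n+1$ uniform superpositions over columns, as on a line. In the welded trees of [4] the two sets of leaves are instead joined by a random alternating cycle.

Our model makes sense on any finite graph with degrees at most $\Delta\ge2$:
$$H_\epsilon(t)=H(t)+\sum_u\epsilon_u|u\rangle\langle u| .\tag{1}$$
The $\epsilon_u$ are static and independent, with density $\delta/[\pi(\epsilon^2+\delta^2)]$. The Hermitian matrix $H(t)$ is piecewise continuous and is chosen without reference to them. Its off-diagonal part $K(t)$ is supported on the edges, and $J$ is an upper bound on the operator norm of the matrix $(|K_{uv}(t)|)$. Write $\psi(t)$ for the state evolved from $|x\rangle$, and $p_y(t)=\mathbb E|\psi_y(t)|^2$. Define a length $\ell$ by
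$$\sinh(1/\ell)=\delta/J .\tag{2}$$
For $\mathcal G_n$ one may take $J=\sqrt8\gamma$, and $\ell$ is then exactly the largest localization length in [5].

We use three tools. The first is Lloyd's identity [10]. Let $\mathbb E_u$ be the average over $\epsilon_u$ alone. If $f$ is bounded and holomorphic for $\operatorname{Im}\epsilon_u\le0$, then
$$\mathbb E_uf=f\big|_{\epsilon_u=-i\delta}.\tag{3}$$
Averaging thus turns a node into an absorber. The resulting martingale structure has recently been studied by Sabot [11].

Equation (3) controls amplitudes, but we need probabilities. For this we use a discrete form of the standard variance bound for Skorokhod integrals [12]. Put $D_u=1-\mathbb E_u$. Suppose that $g_u$ depends only on $\epsilon_u$, that $|g_u|\le\kappa$, and that $w$ is a random vector with $\mathbb E_u(w_ug_u)=0$ for all $u$. Then
$$\mathbb E\Big|\sum_uw_ug_u\Big|^2\le\kappa^2\Big(\mathbb E\|w\|^2+\sum_v\mathbb E\|D_vw\|^2\Big).\tag{4}$$
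To see this, let $X_u=w_ug_u=D_uX_u$. The $D_u$ are commuting orthogonal projections, so $\mathbb E\,\overline{X_v}X_u=\mathbb E\,\overline{D_uX_v}\,D_vX_u$. The left side of (4) is therefore at most $\sum_{u,v}\mathbb E|D_vX_u|^2$, and $D_vX_u=g_uD_vw_u$ for $v\ne u$. We also note that $\mathbb E\|D_vw\|^2=\frac12\mathbb E\|w-w'\|^2$, where the prime means that $\epsilon_v$ has been redrawn.

The third tool is the Combes–Thomas estimate [13]. If a function $\rho$ changes by at most 1 along each edge, then
$$|\operatorname{Im}\langle f,e^{\mu\rho}Ke^{-\mu\rho}f\rangle|\le J\sinh\mu\;\|f\|^2,\tag{5}$$
because the anti-Hermitian part has entries $K_{uv}\sinh[\mu(\rho_u-\rho_v)]$.

Our result for the glued trees is the following.

> **(I)** *Let $H$ be a static Hamiltonian on $\mathcal G_n$ with arbitrary real site energies and real couplings of modulus at most $\gamma$. For $n\ge n_0$,*
> $$\mathbb E\sup_{0\le\gamma t\le e^{c'\sqrt n}}|\psi_y(t)|^2\le\exp\big[-c\,n\min(\delta/\gamma,1)\big].\tag{6}$$
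> *Here $c>0$ is an absolute constant, and $c'>0$ and $n_0$ depend only on $\delta/\gamma$.*

For weak disorder the decay length is thus $O(\gamma/\delta)$, the order found in [5]. Bounded random imperfections of the edges, independent of the $\epsilon_u$, are covered by conditioning on them.

For the proof set $\gamma=1$ and $J=3$. We may assume $\delta\le1$, since a wider Cauchy variable is the sum of one of width 1 and an independent remainder, which can be put into $H$. Then $1/\ell\ge\delta/4$. Let $z=E+i\eta$ with $0<\eta\le\frac12$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

Consider first a single binary tree of depth $m$ with root $y$, and let
$$G=\big(K+\operatorname{diag}(\epsilon_u-\zeta_u)\big)^{-1},$$
where the $\zeta_u$ are fixed and $\operatorname{Im}\zeta_u\ge\eta$. Then $\|G\|\le1/\eta$, also when the $\epsilon_u$ lie in the lower half-plane. We claim that a node $u$ at depth $j$ satisfies
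$$\mathbb E|G_{yu}|^2\le\eta^{-2}e^{-c\delta j}.\tag{7}$$

We prove this with a fractional moment [14]. For $\operatorname{Im}\zeta>0$ put $r=(\zeta+i\delta)/(\zeta-\epsilon)$ and $s=\delta/\operatorname{Im}\zeta$. The Poisson formula gives $\mathbb Er=1$, $\mathbb E\ln|r|=0$ and $\mathbb E|r-1|^2=s$. Let $0<a\le\frac12$. The argument of $r^a$ stays in an interval of length $\pi a$, so (3) gives $\mathbb E|r|^a\le1/\cos(\pi a/2)$. Also, by Taylor's theorem,
$$\mathbb E|r|^a\le1+a^2\,\mathbb E\big[\max(1,|r|)\ln^2|r|\big]\le1+Ca^2s .$$
The last step has two parts. For $|r|\ge\frac12$ the integrand is at most $C|r-1|^2$. The event $|r|\le r_0\le\frac12$ requires $|\epsilon|\ge\operatorname{Im}\zeta/(2r_0)$, and so has probability at most $2r_0s$. Combining the two bounds, we can fix an absolute $a>0$ such that
$$\mathbb E|r|^a\le1+Ca^2\min(s,1)\le(1+s)^{a/4}.\tag{8}$$

Number the path from $y$ to $u$ by $0,\dots,j$, and let $K_k$ be the coupling between $k$ and $k+1$. Condition on the energies off the path and eliminate those nodes. This preserves $\operatorname{Im}\zeta_k\ge\eta$ and leaves a tridiagonal matrix $L$, with $G_{yu}=\pm\prod_kK_k/\det L$. Starting from $\Gamma_{j+1}=0$, define
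$$\Gamma_k=-(i\delta+\zeta_k+K_k^2\Gamma_{k+1})^{-1},\qquad h_k=\eta+K_k^2\operatorname{Im}\Gamma_{k+1}.$$
When every $\epsilon_k$ equals $-i\delta$, we have $1/\det L=\prod_k\Gamma_k$. Since $\operatorname{Im}\Gamma_k\ge|\Gamma_k|^2(\delta+h_k)$, the value of $|G_{yu}|^2$ there is at most $\eta^{-2}\prod_k(1+\delta/h_k)^{-1}$.

Now average $|G_{yu}|^a$ over $\epsilon_j,\dots,\epsilon_0$, in that order. At step $k$ the determinant is proportional to $\epsilon_k-\zeta$, with $\operatorname{Im}\zeta\ge h_k$. By (8), we may replace $\epsilon_k$ by $-i\delta$ at the cost of a factor $(1+\delta/h_k)^{a/4}$. Hence
$$\mathbb E|G_{yu}|^a\le\eta^{-a}\prod_k(1+\delta/h_k)^{-a/4}.$$
As $h_{k-1}\le\eta+1/h_k$, one of any two consecutive $h_k$ is at most 2. Together with $|G_{yu}|\le1/\eta$, this proves (7).

The bound (7) is too weak to be summed over the $2^m$ leaves. Nevertheless, every fixed vector $b$ supported on the leaves satisfies
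$$\mathbb E|(Gb)_y|^2\le\eta^{-C}e^{-c\delta m}\|b\|^2.\tag{9}$$
Take $\|b\|=1$, and let $\phi$ be the value of $Gb$ when all $\epsilon_u=-i\delta$. Put
$$g_u=-\frac{(\epsilon_u+i\delta)\phi_u}{\epsilon_u-\zeta_u}=\frac{b_u-(K\phi)_u}{\epsilon_u-\zeta_u}-\phi_u .$$
Then $G^{-1}(\phi+g)=b+Kg$, so
$$(Gb)_y=\phi_y+g_y-\sum_uw_ug_u,\qquad w_u=(GK)_{yu}.\tag{10}$$
The product $w_ug_u$ is bounded and holomorphic in $\epsilon_u$, and vanishes at $-i\delta$. Thus $\mathbb E_u(w_ug_u)=0$.

To apply (4), redraw $\epsilon_v$. We have $(G-G')|y\rangle=(\epsilon_v'-\epsilon_v)G'|v\rangle G_{vy}$. Write $\epsilon'_v-\epsilon_v=(\epsilon'_v-\zeta_v)-(\epsilon_v-\zeta_v)$ and use the definitions of $G'$ and $G$ to get
$$\|(G-G')|y\rangle\|\le(1+3/\eta)|G_{vy}|+\eta^{-1}|(1-KG)_{vy}| .$$
Since $G$ is symmetric, it follows that $\sum_v\mathbb E\|D_vw\|^2\le\eta^{-C}$.

Next, $|g_u|\le B_u:=|\phi_u|+(|b_u|+|(K\phi)_u|)/\eta$, and $\|B\|\le4\eta^{-2}$. Let $\rho$ be the distance from the leaves. Then (5) gives $|\phi_u|\le\eta^{-1}e^{-\rho_u/\ell}$, so $B_u\le\eta^{-C}e^{-\delta m/8}$ at depths up to $m/2+1$.

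Choose $\kappa=\eta^{-C}e^{-c_1\delta m}$ with $c_1\le1/8$. At most $e^{2c_1\delta m}$ nodes have $B_u>\kappa$, and all their neighbours are deeper than $m/2$. By (7) and Cauchy–Schwarz, their contribution to (10) has mean square at most $\eta^{-C}e^{2c_1\delta m-c\delta m/2}$. By (4), the other nodes contribute at most $\kappa^2\eta^{-C}$. Finally $|\phi_y+g_y|\le\kappa$. Taking $c_1$ small proves (9).

We return to the glued trees. Let $F_k(\eta)$ be the supremum of $\mathbb E|\langle y|(H_\epsilon-z)^{-1}|x\rangle|^2$ on $\mathcal G_k$, over all $E$ and all $H$ allowed in (I). We claim that
$$F_{k+m+1}\le\eta^{-C}\big(e^{-c\delta m}F_k+4^mF_k^2\big).\tag{11}$$

The graph $\mathcal G_{k+m+1}$ consists of two trees of depth $m$, with each of the $2^m$ pairs of facing leaves joined through two copies of $\mathcal G_k$. Eliminating these copies subtracts a symmetric $2\times2$ matrix $\sigma_u$ at the pair $u$. The $\sigma_u$ are independent, with $\operatorname{Im}\sigma_u\ge0$ and $\|\sigma_u\|\le2/\eta$. Their off-diagonal entries $\beta_u$ satisfy $\mathbb E|\beta_u|^2\le4F_k$.

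Let $G^L$ be the resolvent of the left tree, including the entries $\sigma_u^{11}$. Let $\beta=\operatorname{diag}(\beta_u)$ act between facing leaves, and let $H^R_\epsilon$ be the Hamiltonian of the right tree. Eliminating the left tree gives
$$\langle y|(H_\epsilon-z)^{-1}|x\rangle=\big((H^R_\epsilon-z-\Sigma)^{-1}b\big)_y,$$
where $b=\beta G^L|x\rangle$ and $\Sigma=\operatorname{diag}(\sigma_u^{22})+\beta G^L\beta$. Both $b$ and $\Sigma$ are independent of the energies in the right tree. Also $\operatorname{Im}\Sigma\ge0$, since $\Sigma$ is the self-energy of the rest of the graph.

Dropping the off-diagonal part $\Sigma_{\rm off}$ changes this amplitude by at most $\eta^{-2}\|\Sigma_{\rm off}\|\|b\|$. Here $\|b\|\le2\eta^{-2}$ and $\|\Sigma_{\rm off}\|^2\le\eta^{-2}\sum_{u\ne v}|\beta_u|^2|\beta_v|^2$. By independence, this accounts for the second term of (11).

What remains is covered by (9), so it suffices to bound $\mathbb E\|b\|^2=\sum_u\mathbb E|\beta_u|^2|G^L_{ux}|^2$. By the resolvent identity, $|G^L_{ux}|$ is at most $1+4\eta^{-2}$ times its value with $\sigma_u$ redrawn. That value has the same law and is independent of $\beta_u$. Since $\sum_u|G^L_{ux}|^2\le\eta^{-2}$, we get $\mathbb E\|b\|^2\le\eta^{-C}F_k$. This proves (11).

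We iterate in the manner of multiscale analysis [15]. With the constants of (11), put $m_0=\lceil(C+2)\ln(1/\eta)/(c\delta)\rceil$. There is an $M$, depending only on $\delta$, such that
$$F_k\le\eta^M\ \Longrightarrow\ F_{k+m+1}\le\eta F_k\qquad(m_0\le m\le2m_0).\tag{12}$$
At $\eta=\frac12$ the hypothesis holds for some $k$, by (5) with $3\sinh\mu=\frac14$.

To lower $\eta$, regard the resolvent element as a holomorphic function of $z$ with values in $L^2$ of the disorder. Hadamard's three-lines theorem gives
$$F_k(\eta/2)\le F_k(\eta/4)^{2/3}F_k(\eta)^{1/3}\le\eta^{-4}F_k(\eta)^{1/3}.$$
After $5M+12$ applications of (12) we have $F_k(\eta)\le\eta^{6M+12}$, and hence $F_k(\eta/2)\le(\eta/2)^M$. Halving $\eta$ therefore costs $O_\delta(\ln(1/\eta))$ levels. So at $\eta=2^{-j}$ the hypothesis of (12) holds for some $k=O_\delta(j^2)$.

Choose $j$ proportional to $\sqrt n$, with $k\le n/2$. For large $n$, the difference $n-k$ is a sum of integers in $[m_0+1,2m_0+1]$. Each gains a factor $\eta$, so $F_n(\eta)\le e^{-c\delta n}$.

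It remains to pass from energy to time. The function $|\psi_y(t)|^2$ has slope at most $2J$. With Plancherel's theorem this gives
$$\mathbb E\sup_{t\le1/\eta}|\psi_y(t)|^4\le C\int_0^\infty e^{-2\eta t}p_y(t)\,dt=\frac C{2\pi}\int\mathbb E|\langle y|(H_\epsilon-z)^{-1}|x\rangle|^2\,dE .$$
The window $|E-H_{xx}|\le E_0$ contributes at most $CE_0F_n$. Elsewhere we bound the integrand by $\eta^{-1}\mathbb E\operatorname{Im}\langle x|(H_\epsilon-z)^{-1}|x\rangle$. By (3), this is $\pi/\eta$ times the spectral measure of $H$ at $x$, smoothed by a Cauchy kernel of width $\eta+\delta$. That measure has mean $H_{xx}$ and variance at most 2, so the remaining energies contribute at most $C/(\eta E_0)$. Taking $E_0=e^{c\delta n/2}$ completes the proof of (I).

One might hope to escape (I) by choosing another graph, or by driving the couplings. Our main result excludes both. We compare the walk with a classical algorithm that knows only the name of $x$ and can query nodes, as in [4]. A query at $u$ returns the names of its neighbours, the corresponding row of $H(t)$, and $\epsilon_u$.

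> **(II)** *Consider (1) on any graph of degree at most $\Delta$. Let $T>0$, $0<q\le1$ and $\tau=2+(J+\delta)T$. There is a classical algorithm that queries a connected set $\Lambda\ni x$ with*
> $$\mathbb E|\Lambda|\le3\Delta^2\,(25\tau^7/q)^{2+\ell\ln\Delta},\tag{13}$$
> *and outputs a vector $\tilde\phi(t)$ supported on $\Lambda$, such that*
> $$\mathbb E|\psi_y(t)-\tilde\phi_y(t)|^2\le q\tag{14}$$
> *for every node $y$ and every $t\le T$. In particular, $\Pr(y\in\Lambda)\ge p_y(t)-q$.*

If $p_y(t)\ge p$, take $q=p/2$ and repeat $O(1/p)$ times, with the algorithm drawing fresh disorder for itself each time. It then finds $y$, and a path to $y$, with constant probability. For fixed $\Delta$ and $\delta/J$ the number of queries is polynomial in $\tau/p$, whatever the size of the graph.

In the proof we may assume $H=K$, because the diagonal of $H$ can be removed by time-dependent phases at the nodes. For a set $S\ni x$ of *revealed* nodes, let $\phi(t)$ be the wave obtained by replacing $\epsilon_u$ with $-i\delta$ outside $S$. By (3), it is the conditional mean of $\psi(t)$ given the revealed energies. The probability absorbed at $u\notin S$ is
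$$a_u=2\delta\int_0^T|\phi_u(t)|^2dt .$$

This wave can be computed locally. Let $\rho$ now be the distance from $S$. By (5), the absorption outside $S$ cancels the growth caused by the weight $e^{\rho/\ell}$, leaving
$$\frac d{dt}\|e^{\rho/\ell}\phi\|^2\le2\delta\sum_{u\in S}|\phi_u|^2\le2\delta .$$
The same holds for the wave $\tilde\phi$ evolved on the subgraph $\Lambda=\{\rho\le R\}$. Its norm on the shell $\rho=R$ is thus at most $\tau e^{-R/\ell}$, and Duhamel's formula gives $\|\phi-\tilde\phi\|\le\tau^2e^{-R/\ell}$. Set
$$\sqrt\theta=\frac q{25\tau^4},\qquad R=\big\lceil\ell\ln(\tau^3/\sqrt\theta)\big\rceil .$$
Then $\|\phi-\tilde\phi\|\le\sqrt\theta$. If $\tilde a_u$ is computed from $\tilde\phi$, we also have $|\sqrt{a_u}-\sqrt{\tilde a_u}|\le\sqrt\theta$.

The algorithm starts with $S=\{x\}$. While some $u\notin S$ has $\tilde a_u\ge4\theta$, it reveals one such node and recomputes $\tilde\phi$. Each node so chosen has $a_u\ge\theta$. On stopping, every unrevealed node has $a_u\le9\theta$.

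Both the cost and the error are governed by the quantities
$$g_u(t)=-i(\epsilon_u+i\delta)\int_0^te^{-i\epsilon_u(t-s)}\phi_u(s)\,ds\qquad(u\notin S),$$
with $g_u=0$ on $S$. The factor $|\epsilon_u+i\delta|^2$ cancels the denominator of the Cauchy density, so Plancherel's theorem gives
$$\mathbb E_u|g_u(t)|^2=2\delta\int_0^t|\phi_u(s)|^2ds .\tag{15}$$
Moreover, $i\partial_t(\phi_u+g_u)=\epsilon_u(\phi_u+g_u)+(K\phi)_u$. Hence, for all $\operatorname{Im}\epsilon_u\le0$,
$$|g_u(t)|\le B_u(t):=|\phi_u(t)|+\int_0^t|(K\phi)_u|\,ds,\qquad\|B(t)\|\le\tau .\tag{16}$$

To bound the cost, let $f(t)$ be the change in $\phi(t)$ when $u$ is revealed. Subtracting the equations of motion at $u$ gives $i\partial_t(f_u-g_u)=\epsilon_u(f_u-g_u)+(Kf)_u$. Therefore $|g_u(T)|\le\|f(T)\|+J\int_0^T\|f\|\,dt$, and (15) yields
$$\theta\le a_u\le2\,\mathbb E_u\|f(T)\|^2+2J^2T\int_0^T\mathbb E_u\|f(t)\|^2dt .$$
For each $t$, the successive changes $f(t)$ are increments of a martingale of norm at most 1. Their mean squares sum to at most 1. Thus $\mathbb E|S|\le1+(2+2J^2T^2)/\theta\le3\tau^2/\theta$. Since $|\Lambda|\le\Delta^{R+1}|S|$, this proves (13).

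To bound the error, condition on the whole run of the algorithm. The unrevealed energies are still independent Cauchy variables. Let $U(t,r)$ be the propagator of (1). We have $i\partial_t(\phi+g)=H_\epsilon(\phi+g)-Kg$, so, in analogy with (10),
$$\psi_y(t)-\phi_y(t)=g_y(t)-i\int_0^t\sum_uw_u(r)g_u(r)\,dr,\tag{17}$$
where $w_u(r)=\langle y|U(t,r)K(r)|u\rangle$. Again $\mathbb E_u(w_ug_u)=0$ by (3).

We need the sensitivity of $w$ to the disorder. Let $\chi(s)=U(t,s)^\dagger|y\rangle$, and let $\chi'$ be the same vector with $\epsilon_v$ redrawn. Then
$$\partial_s\langle\chi',\chi\rangle=i(\epsilon'_v-\epsilon_v)\overline{\chi'_v}\chi_v=\partial_s(\overline{\chi'_v}\chi_v)-i\big[\overline{(K\chi')_v}\chi_v-\overline{\chi'_v}(K\chi)_v\big].$$
The last expression contains no unbounded energies. Integrating from $r$ to $t$ gives
$$\tfrac12\|\chi(r)-\chi'(r)\|^2\le\delta_{vy}+|\chi'_v(r)\chi_v(r)|+\int_r^t\big(|(K\chi')_v\chi_v|+|\chi'_v(K\chi)_v|\big)ds .$$
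The vectors $\chi$ and $\chi'$ have the same law. Averaging, applying Cauchy–Schwarz and summing over $v$ therefore gives $\sum_v\mathbb E\|D_v\chi\|^2\le2+2JT$. Since $w=\overline{K\chi}$, the bracket in (4) is at most $J^2(3+2JT)\le J^2\tau^2$.

Split the sum in (17) according to whether $B_u(r)$ exceeds $\kappa=\theta^{1/4}$. By (4), the nodes with $B_u\le\kappa$ contribute at most $J^2\tau^2\sqrt\theta$ in mean square. By (16), there are at most $\tau^2/\kappa^2$ other nodes. By (15) and $\|w\|\le J$, they contribute at most $9J^2\tau^2\sqrt\theta$. Adding $g_y$ and the truncation error, we find
$$\big(\mathbb E|\psi_y-\tilde\phi_y|^2\big)^{1/2}\le4JT\tau\,\theta^{1/4}+4\sqrt\theta\le5\tau^2\theta^{1/4}=\sqrt q .$$
This is (14). The last assertion of (II) follows because $\tilde\phi_y=0$ for $y\notin\Lambda$.

The strategy of revealing one influential variable at a time is due to Aaronson and Ambainis [16], whose conjecture has recently been proved [17]. That simulation limits the number of random variables read when the rest of the problem is known. In (II) the graph itself is unknown, and absorption is what keeps the exploration local.

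Through (II), every classical lower bound becomes a bound on disordered transport. For the welded trees, a classical algorithm making $2^{n/6}$ queries finds $y$ with probability at most $4\cdot2^{-n/6}$ [4]. Let $H$ be $\gamma$ times the adjacency matrix, and take $J=3\gamma$, $\nu=2+\ell\ln3$ and $q=25\tau^72^{-n/(12\nu)}$. If $q\le1$, then $\mathbb E|\Lambda|\le27\cdot2^{n/12}$. Markov's inequality gives, on average over the weld,
$$p_y(t)\le26\,\tau^7\,2^{-n/(12\nu)}\qquad(t\le T).\tag{18}$$
For $q>1$ this is trivial. On the welded trees the suppression therefore lasts for exponentially long times.

On a line, the choice of distribution affects only quantitative details [5]. On general graphs it changes the conclusion.

> **(III)** *Let the $\epsilon_u$ be independent and identically distributed, with any law satisfying $|\epsilon_u|\le\epsilon_{\max}$. There are graphs with couplings at most $\gamma$, with degree bounded in terms of $\epsilon_{\max}/\gamma$, and with entrance and exit sets of $n^{50}$ nodes each, that have the following properties. A walk started at a random entrance node is in the exit set with probability $\Omega(n^{-51})$ at some time $O(n^9/\gamma)$. A classical algorithm making $2^{n/6}$ queries finds an exit node with probability at most $4\cdot2^{-n/6}$.*

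We replace each node of the welded trees by a cluster whose collective mode is protected by a gap. The idea is related to cavity protection, which is known to fail for Lorentzian broadening [18]. Expanders have been used within layered graphs for a different purpose in [19].

Set $\gamma=1$. Choose an even $d$ with $\epsilon_{\max}\le d/100$ and $2\sqrt d+\epsilon_{\max}\le d/8$. By Friedman's theorem [20], for all large $N$ there is a $d$-regular graph on $N$ nodes whose adjacency matrix $X$ has all eigenvalues but one in $[-2\sqrt d,2\sqrt d]$. Let $A$ be the adjacency matrix of the welded trees, and put
$$H=\alpha\,A\otimes1+1\otimes X,\qquad\alpha=n^{-5},\quad N=n^{50}.$$
The degree is at most $d+3$. The entrance and exit sets are the clusters at $x$ and $y$. A query to this graph can be answered with one query to the welded trees, so the classical bound of [4] carries over.

Let $h_u$ be $X$ plus the disorder in cluster $u$, and let $e$ be the uniform unit vector. The top eigenvalue $\lambda_u$ of $h_u$ lies in $[0.99d,1.01d]$, and the others have modulus at most $d/8$. Since $\langle e,h_ue\rangle\ge0.99d$, the top eigenvector $\xi_u$ satisfies $\langle e,\xi_u\rangle\ge\sqrt{0.9}$, with a suitable sign. Consequently $\langle\xi_u,\xi_v\rangle\ge0.8$.

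These eigenvalues and overlaps barely fluctuate. Put $k=\lceil(\ln N)/10\rceil$ and $f_u=(h_u/d)^ke$. Up to an error of norm $8^{-k}$, the vector $f_u$ is a multiple of $\xi_u$ of norm at least $0.9\cdot0.99^k$. Hence
$$\lambda_u=\frac{\langle f_u,h_uf_u\rangle}{\|f_u\|^2}+O(N^{-1/5}),\qquad\langle\xi_u,\xi_v\rangle=\frac{\langle f_u,f_v\rangle}{\|f_u\|\|f_v\|}+O(N^{-1/5}).$$
A product of $j$ factors $h/d$ maps $e$ to a vector with entries of modulus at most $1.01^j/\sqrt N$. Changing one energy therefore changes each of $\|f_u\|^2$, $\langle f_u,h_uf_u\rangle/d$ and $\langle f_u,f_v\rangle$ by at most $(2k+1)1.01^{2k}/N$.

By the bounded differences inequality [21], each lies within $(2k+1)1.01^{2k}N^{-1/4}$ of its mean, except with probability $2e^{-\sqrt N}$. This deviation is $O(N^{-1/5})$ relative to $0.99^{2k}$. There are only $O(2^n)$ clusters and edges. So there are non-random $\lambda$ and $\mu\ge3/4$ such that, with probability $1-o(1)$, all clusters and all adjacent pairs satisfy
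$$\lambda_u=\lambda+O(N^{-1/5}),\qquad\langle\xi_u,\xi_v\rangle=\mu+O(N^{-1/5}).\tag{19}$$

Assume (19), and let $P$ project on the states $|u,\xi_u\rangle$. Write $V=A\otimes1$, so that $PVP=\mu A+O(N^{-1/5})$ in this basis. Let $H_0$ be $\bigoplus_uh_u$ with every $\lambda_u$ replaced by $\lambda$. This replacement changes the evolution by $O(tN^{-1/5})$.

Let $Z$ be the inverse of $H_0-\lambda$ on the complement of $P$, extended by zero. Then $\|Z\|\le2/d$, and the operator $Y=P-\alpha ZVP$ satisfies
$$(H_0+\alpha V-\lambda)Y-Y\,\alpha PVP=\alpha^2(ZVPVP-VZVP).$$
Duhamel's formula now gives
$$\langle y,\xi_y|e^{-it(H_\epsilon-\lambda)}|x,\xi_x\rangle=\langle y|e^{-i\alpha\mu tA}|x\rangle+O(\alpha+\alpha^2t+tN^{-1/5}).$$

By [4], there is a time $t_0=O(n^4)$ with $|\langle y|e^{-it_0A}|x\rangle|^2=\Omega(1/n)$. At $t=t_0/(\alpha\mu)=O(n^9)$ the error above is $O(1/n)$, so the left side has modulus $\Omega(n^{-1/2})$. The block of the propagator between the two clusters therefore has squared Hilbert–Schmidt norm $\Omega(1/n)$. Dividing by the $N$ possible starting nodes proves (III).

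Thus the pessimism of [5] about physical graphs is justified for Cauchy disorder, for hitting a node on any graph of bounded degree. The proof does not require the eigenstates of the graph to be localized. For bounded disorder, of any fixed strength, a polynomial overhead restores the exponential speed-up.

The results also bear on spin networks used as quantum channels [22], whose single-excitation dynamics has the form (1). By (II), the transfer amplitude under Cauchy disorder is reproduced by a connected subnetwork of polynomial size with absorbing nodes. This holds for any driving with bounded couplings that is fixed before the disorder is known.

Some limits should be noted. Statement (I) covers times up to $e^{c'\sqrt n}/\gamma$, and we have not determined its best decay constant. Statement (II) concerns amplitudes at individual nodes, and does not sample the full position distribution. Neither applies to walks simulated on an error-corrected computer. Gaussian disorder falls between (II) and (III), and remains open.
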